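\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CalO}{\mathcal{O}}
\newcommand{\Env}{\mathsf{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Multi-sheeted envelopes by a mean value formula]
{Multi-sheeted envelopes of truncated tube domains by a mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Hazra and E.~Porten proved that the envelope of holomorphy of a truncated tube domain diffeomorphic to the $4$-ball can have arbitrarily many sheets, and even infinitely many. We give a short and elementary proof. The base of our tube is a spiral made of exact circular arcs, and a single explicit integral continues every holomorphic function to all the sheets at once. The same formula produces a universally covered circle.
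\end{abstract}

\maketitle

\section{Introduction}

By a \emph{tube domain} we mean a set $D=X+iY\subset\C^n$, where $X$ and $Y$ are domains in $\R^n$. It is \emph{truncated} if neither $X$ nor $Y$ is all of $\R^n$. For $Y=\R^n$, Bochner's theorem \cite{B} identifies the envelope of holomorphy with the convex hull of $D$.

For truncated tubes, M.~Jarnicki and P.~Pflug \cite{JP2} computed the envelope when $X$ is a spherical shell and $Y$ is a ball. It is schlicht, and they asked whether this is so for all tube domains. J.~Noguchi \cite[Problem 4.4]{N} raised the question for simply connected or contractible $X$. S.~Hazra and E.~Porten \cite{HP} showed that both answers are negative. Sufficient conditions for schlichtness can be found in \cite{HP} and \cite{H}. The purpose of this note is to simplify the construction of the counter-examples.

We recall Thullen's construction of the envelope of a domain $D\subset\C^n$, see \cite[Chapter 1]{JP1}. Consider families $(h_f)_{f\in\CalO(D)}$ of functions holomorphic on a common open subset of $\C^n$. Their germs form a sheaf over $\C^n$ with projection $\pi$, and the family $(f)_{f\in\CalO(D)}$ defines an embedding $\alpha$ of $D$ into this sheaf. The \emph{envelope of holomorphy} $\Env(D)$ is the connected component containing $\alpha(D)$. Evaluating the member with index $f$ gives the extension $\widehat f\in\CalO(\Env(D))$ of $f$. We only need the following property.

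\begin{itemize}
\item[(E)] Let $p:\Omega\to\C^n$ be a connected Riemann domain and $W\subset\Omega$ a nonempty open set with $p(W)\subset D$. Suppose that for each $f\in\CalO(D)$ there is $F_f\in\CalO(\Omega)$ with $F_f=f\circ p$ on $W$. Then there is a local homeomorphism $\sigma:\Omega\to\Env(D)$ with $\pi\circ\sigma=p$ and $\widehat f\circ\sigma=F_f$ for all $f$.
\end{itemize}
Indeed, let $\sigma(q)$ be the germ at $p(q)$ of $(F_f\circ p^{-1})_{f\in\CalO(D)}$, where $p^{-1}$ is the local inverse at $q$. Then $\sigma(\Omega)$ is connected and meets $\alpha(D)$, so it lies in $\Env(D)$.

Following \cite{HP}, an open subset of $\Env(D)$ which $\pi$ maps homeomorphically onto an open set $U\subset\C^n$ is called a \emph{sheet lying uniformly over $U$}. We write $B_r=\{y\in\R^2:|y|<r\}$. The result to be proved is the main theorem of \cite{HP}.

\begin{theorem}[Hazra--Porten]\label{main}
For each $k\in\{2,3,\dots,\infty\}$ there are a domain $X_k\Subset\R^2$ and a number $r_k>0$ such that $D_k=X_k+iB_{r_k}$ is diffeomorphic to the open $4$-ball and the following holds.
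\begin{itemize}
\item[(a)] If $k<\infty$, then $\partial X_k$ is $\mathcal C^\infty$-smooth, and $\Env(D_k)$ has at least $k$ sheets over some point of $\C^2$.
\item[(b)] Infinitely many sheets of $\Env(D_\infty)$ lie uniformly over a neighbourhood of an embedded circle in $\C^2$.
\end{itemize}
\end{theorem}

In our examples $r_k$ does not depend on $k$, and the boundaries in (a) are real-analytic.

Two ideas are taken from earlier work. The plan of using a spiral base to obtain a helix in the envelope, with a logarithm telling its turns apart, is due to Hazra and Porten. The function $\log(z_1+iz_2)$ was used before by Noguchi \cite[Section 4]{N} to separate the sheets of the universal covering of a tube over an annulus.

What changes is the holomorphic extension, which is the main work in \cite{HP}. There it is obtained from the Levi extension theorem, in a form which is stable under $\mathcal C^2$-small deformations and independent of the thickness of the domain. One then needs the convergence of the turns of the spiral, a compactness argument, and the assembly of the local extensions into a helix. Here all of this is replaced by formula \eqref{mean}, which takes the mean of a function over the boundary of an explicit rational disc. Analytic discs are of course a classical means of extension, see \cite{Bo} for their use on tubes. But we need no extension theorem and no continuity principle. The mean value property and the identity theorem for real-analytic functions suffice.

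Section 2 contains the proof of Theorem \ref{main}. In Section 3 we read off from it that $\Env(D_\infty)$ contains the whole universal covering of a thickened annulus. This recovers the helices of \cite[Lemma 2.3 and Proposition 3.1]{HP} for our domain.

\section{Proof of the main result}

The proof has four steps and treats all $k\in\{2,3,\dots,\infty\}$ together. For $\xi\in\C$ we denote by $[\xi]=(\re\xi,\im\xi)$ the corresponding point of $\R^2\subset\C^2$.

\medskip
\noindent{\bf Step 1: Construction of $D_k$ and of the helix.}
Put $\rho(\theta)=99+\tanh\theta$, so that $98<\rho<100$ and $\rho'>0$. The map
\[
\Phi:\R\times(-\pi,\pi)\to\R^2,\qquad
\Phi(\theta,\varphi)=\big[\rho(\theta)e^{i(\theta+\varphi)}\big],
\]
is injective, because the modulus determines $\theta$ and then the argument determines $\varphi$. Its Jacobian is $\rho\rho'>0$. So $\Phi$ is a real-analytic diffeomorphism onto an open subset of $\{98<|x|<100\}$. Define
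\[
\Sigma_k=\Big\{(\theta,\varphi)\in\R^2:\Big(\frac{\theta}{k\pi}\Big)^2+\varphi^2<4\Big\},
\qquad X_k=\Phi(\Sigma_k),\qquad D_k=X_k+iB_{50},
\]
where $\Sigma_\infty$ is the strip $\{|\varphi|<2\}$. Since $\Sigma_k$ is convex, $D_k$ is diffeomorphic to the open $4$-ball. For $k<\infty$, the boundary of $X_k$ is the image of an ellipse, hence a real-analytic Jordan curve.

The helix is the connected Riemann domain $p:\Omega_k\to\C^2$ given by
\begin{gather*}
\Omega_k=\{(s,\theta,y):96<s<\rho(\theta),\ |\theta|<k\pi,\ y\in B_5\},\\
p(s,\theta,y)=[se^{i\theta}]+iy.
\end{gather*}
Note that $p$ is a real-analytic local diffeomorphism. We will embed $\Omega_k$ into $\Env(D_k)$.

\medskip
\noindent{\bf Step 2: A disc through each point of the helix.}
Let $a=(1,-i)\in\C^2$. For all $\xi\in\C$ we have
\begin{equation}\label{a}
\re(\xi a)=[\xi],\qquad \re(\xi\bar a)=[\bar\xi],\qquad
|\im(\xi a)|=|\im(\xi\bar a)|=|\xi|.
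\end{equation}
Given $q=(s,\theta,y)\in\Omega_k$, write $\rho=\rho(\theta)$ and $t=\sqrt{1-s/\rho}$. Then $0<t<1/5$, and $t$ is a real-analytic function of $q$. Define an analytic disc with centre $A_q(0)=p(q)$ by
\[
A_q(\zeta)=p(q)+\rho e^{i\theta}\,t\zeta\,a-se^{-i\theta}\,\frac{t\zeta}{1+t\zeta}\,\bar a,
\qquad|\zeta|\le1.
\]

\begin{lemma}\label{disc}
If $q\in\Omega_k$ and $|\zeta|=1$, then $A_q(\zeta)\in D_k$.
\end{lemma}

\begin{proof}
Put $\eta=t\zeta$, so that $s=\rho(1-\eta\bar\eta)$. By \eqref{a},
\[
\re A_q(\zeta)
=\Big[e^{i\theta}\Big(\rho\eta+\frac{s}{1+\bar\eta}\Big)\Big]
=\Big[\rho e^{i\theta}\,\frac{1+\eta}{1+\bar\eta}\Big]
=\Phi(\theta,\varphi),
\]
where $\varphi=2\Arg(1+\eta)$. As $|\theta|<k\pi$ and $|\varphi|\le2\arcsin t<1$, this point lies in $X_k$. Again by \eqref{a},
\[
|\im A_q(\zeta)|\le|y|+\rho t+\frac{st}{1-t}<5+20+25=50.\qedhere
\]
\end{proof}

\medskip
\noindent{\bf Step 3: Holomorphic extension.}
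Let $W$ be the open set of those $q\in\Omega_k$ for which $A_q$ maps the whole closed unit disc into $D_k$. Clearly $p(W)\subset D_k$. Moreover $W\neq\emptyset$: for $q=(s,0,0)$ and $s\uparrow99$ we have $t\to0$, so the discs shrink to the point $\Phi(0,0)\in D_k$.

\begin{lemma}\label{ext}
For every $f\in\CalO(D_k)$, the function
\begin{equation}\label{mean}
F_f(q)=\frac1{2\pi}\int_0^{2\pi}f\big(A_q(e^{i\tau})\big)\,d\tau
\end{equation}
is holomorphic on $\Omega_k$ and equals $f\circ p$ on $W$.
\end{lemma}

\begin{proof}
By Lemma \ref{disc}, the integrand is defined and real-analytic in $(q,\tau)\in\Omega_k\times\R$. We integrate over a compact interval, so $F_f$ is real-analytic on $\Omega_k$. For $q\in W$, the mean value property of $f\circ A_q$ gives $F_f(q)=f(p(q))$. Hence the derivatives $\partial F_f/\partial\bar z_1$ and $\partial F_f/\partial\bar z_2$, taken in the coordinates given by $p$, vanish on $W$. They are real-analytic and $\Omega_k$ is connected, so they vanish identically.
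\end{proof}

Now (E) provides a local homeomorphism $\sigma:\Omega_k\to\Env(D_k)$ with $\pi\circ\sigma=p$ and $\widehat f\circ\sigma=F_f$ for all $f\in\CalO(D_k)$.

\medskip
\noindent{\bf Step 4: Counting the sheets.}
Let $\ell(z)=z_1+iz_2$. On $D_k$ we have $|\ell(x+iy)|\ge|x|-|y|>0$. Since $D_k$ is simply connected, $\ell=e^g$ for some $g\in\CalO(D_k)$. The identity $e^{F_g}=\ell\circ p$ holds on $W$, hence on $\Omega_k$. It reads
\[
e^{F_g(s,\theta,y)}=e^{i\theta}\big(s+ie^{-i\theta}\ell(y)\big).
\]
The last factor has positive real part and $\Omega_k$ is connected. Therefore
\[
F_g(s,\theta,y)=i\theta+\Log\big(s+ie^{-i\theta}\ell(y)\big)+\text{const},
\]
where $\Log$ is the principal branch. Two distinct points in a fibre of $p$ have the form $(s,\theta,y)$ and $(s,\theta+2\pi j,y)$ with an integer $j\ne0$, and the values of $F_g=\widehat g\circ\sigma$ there differ by $2\pi ij$. Thus $\sigma$ is injective, and so it is an open embedding.

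Finally, let $U=\{96<|x|<98,\ x_2>0\}+iB_5$. The disjoint open sets
\[
V_m=(96,98)\times\big(m\pi,(m+1)\pi\big)\times B_5\subset\Omega_k,
\qquad m\text{ even},\ -k\le m<k,
\]
are mapped homeomorphically onto $U$ by $p$, and there are $k$ of them. Their images $\sigma(V_m)$ are $k$ disjoint sheets of $\Env(D_k)$ lying uniformly over $U$. For $k<\infty$ this proves (a). For $k=\infty$ it proves (b), as $U$ is a neighbourhood of the circle $\{x\in\R^2:|x-(0,97)|=1/2\}$. Theorem \ref{main} is proved. \qed

\section{Universally covered circles}

Hazra and Porten also describe their envelopes over circles which go once around the hole of the spiral. They find infinitely many sheets over every point of a thickened annulus \cite[Lemma 2.3]{HP}, and a second construction gives a circle which is universally covered by the envelope \cite[Proposition 3.1]{HP}. The domain $D_\infty$ above has both properties.

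\begin{proposition}
Let $T=\{x\in\R^2:|x|=97\}$, a circle disjoint from $X_\infty$. Then $\Env(D_\infty)$ contains, as a Riemann subdomain, the universal covering of the neighbourhood $N=\{96<|x|<98\}+iB_5$ of $T$.
\end{proposition}

\begin{proof}
The restriction of $p$ to $(96,98)\times\R\times B_5\subset\Omega_\infty$ is the universal covering of $N$, and $\sigma$ embeds it into $\Env(D_\infty)$.
\end{proof}

\begin{remark}
{\bf a)} A dilation of $\C^2$ replaces the radius $50$ by any prescribed $r>0$, both here and in Theorem \ref{main}.

{\bf b)} No single sheet lies uniformly over a neighbourhood of $T$ itself. Indeed, $\ell\circ\pi=e^{\widehat g}$ on $\Env(D_\infty)$, whereas $\ell$ has no continuous logarithm on $T$. The same obstruction is present in the examples of \cite{HP}. This is why we used a small circle for Theorem \ref{main}(b), and stated the result over $T$ in terms of coverings.
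\end{remark}

\end{document}
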